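\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}{Observation}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\sC}{\mathscr{C}}

\allowdisplaybreaks

\title{\bf The order of magnitude of generalized Tur\'an numbers of odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For integers $l>k\ge 2$, let $\ex_{k,l}(n)$ be the largest number of cycles of length $2k+1$ in an $n$-vertex graph with no shorter cycle and no cycle of length $2l+1$. Liu and Wu showed that this function is subquadratic and asked for its order of magnitude. Let $t$ be the least divisor of $2k+1$ that does not divide $2l+1$. We prove that
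$$
\ex_{k,l}(n)=O_{k,l}\left(n^{\,2-\frac{2t}{2k+1+t}}\right)
$$
once $k$ and $l-k$ exceed a constant depending only on $t$, which is the case for almost all pairs $(k,l)$. The bound is sharp under the strong form of Erd\H{o}s's girth conjecture, and we show that a hypothesis of this kind is necessary. We also settle the first case of the problem unconditionally: $\ex_{2,3}(n)=\Theta(n^{5/3})$.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs. Given a family $\mathcal F$ of graphs, we say that $G$ is $\mathcal F$-free if no subgraph of $G$ is isomorphic to a graph in $\mathcal F$. Write $N(H,G)$ for the number of subgraphs of $G$ isomorphic to $H$. The generalized Tur\'an number $\ex(n,H,\mathcal F)$ is the largest value of $N(H,G)$ over all $\mathcal F$-free graphs $G$ with $n$ vertices. When $H$ is a single edge, it is the usual Tur\'an number $\ex(n,\mathcal F)$. The general theory goes back to Alon and Shikhelman~\cite{AS} and is surveyed by Gerbner and Palmer~\cite{GP}.

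Write $C_r$ for the cycle with $r$ edges, and put $\sC_r:=\{C_i:3\le i\le r\}$. Bollob\'as and Gy\H{o}ri~\cite{BG} proved that $\ex(n,C_3,C_5)=\Theta(n^{3/2})$, and Gy\H{o}ri and Li~\cite{GL} bounded the number of triangles when a longer odd cycle is forbidden. Gishboliner and Shapira~\cite{GS} found the order of magnitude of $\ex(n,C_r,C_s)$ for all $r\ge4$ and $s\ne r$. When all short cycles are forbidden, such questions become tied to the girth conjecture of Erd\H{o}s~\cite{Erdos}, which asserts that $\ex(n,\sC_{2j})=\Omega(n^{1+1/j})$; see Solymosi and Wong~\cite{SW}. To count odd cycles, Gerbner, Gy\H{o}ri, Methuku, and Vizer~\cite{GGMV} used the following version of it, which is known for $j\in\{2,3,5\}$.

\begin{conjecture}[Strong girth conjecture for $j$, see~\cite{GGMV}]\label{conj:girth}
There is a family of $\{C_4,C_6,\ldots,C_{2j}\}$-free graphs $G_n$ with $n$ vertices and at least $\frac12n^{1+1/j}$ edges in which every degree differs from the average degree by $O(1)$.
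\end{conjecture}

Assuming Conjecture~\ref{conj:girth} for $k$, they showed that $\ex(n,C_{2k+1},\sC_{2k})$ has order $n^{2+1/k}$. They then asked what happens when one more cycle is excluded. For $l>k\ge2$, put
\[
\ex_{k,l}(n):=\ex\!\left(n,C_{2k+1},\sC_{2k}\cup\{C_{2l+1}\}\right).
\]
Gerbner et al.\ proved the lower bound in
\[
\Omega_{k,l}\!\left(n^{1+\frac1{2l+2}}\right)\le \ex_{k,l}(n)\le O_{k,l}\!\left(n^{2-\frac1{k(k+1)(l-k)}}\right)
\]
and conjectured that the true exponent is less than $2$. The upper bound, which confirms this, is a recent theorem of Liu and Wu~\cite{LW}. They posed the problem of determining the order of magnitude of $\ex_{k,l}(n)$.

Our main result shows that the answer is governed by the divisors of the two cycle lengths.

\begin{theorem}\label{thm:main}
For every integer $t\ge3$ there is a constant $K(t)$ with the following property. Let $k\ge K(t)$ and $l\ge k+K(t)$, and suppose that every divisor of $2k+1$ smaller than $t$ divides $2l+1$. Then
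\begin{equation}\label{eq:main}
\ex_{k,l}(n)=O_{k,l}\!\left(n^{\,2-\frac{2t}{2k+1+t}}\right).
\end{equation}
Suppose further that $2k+1=t(2j+1)$ for an integer $j$ and that $t\nmid 2l+1$.
\begin{enumerate}
\item[\rm(i)] If Conjecture~\ref{conj:girth} holds for $j$, then \eqref{eq:main} holds with $\Theta$ in place of $O$.
\item[\rm(ii)] If $\ex(n,\sC_{2j})=o(n^{1+1/j})$, then \eqref{eq:main} holds with $o$ in place of $O$.
\end{enumerate}
\end{theorem}

For all but $o(X^2)$ pairs $k<l\le X$, some $t$ satisfies all the size and divisibility conditions of the theorem; see Section~\ref{sec:main}. Thus, under the strong girth conjecture, the problem of Liu and Wu is solved for almost all pairs. The upper bound is unconditional. Conjecture~\ref{conj:girth} is open for the values of $j$ that occur here, but part~(ii) shows that a matching lower bound cannot be proved without constructing graphs of girth greater than $2j$ with $\Omega(n^{1+1/j})$ edges.

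For $t=3$ the divisibility hypothesis of \eqref{eq:main} always holds. Hence $\ex_{k,l}(n)=O_{k,l}(n^{2-3/(k+2)})$ whenever $k$ and $l-k$ exceed an absolute constant.

We deduce Theorem~\ref{thm:main} from a structural statement. The \emph{$s$-subdivision} of a graph is obtained by replacing its edges with internally disjoint paths of length $s$. All of its cycle lengths are multiples of $s$. In graphs with many shortest cycles, this turns out to be the only obstruction.

\begin{theorem}\label{thm:structure}
For every integer $T\ge1$ there is a constant $K$ such that the following holds for $k\ge K$, $l\ge k+K$, and $n$ large in terms of $k$ and $l$. Let $G$ be a $(\sC_{2k}\cup\{C_{2l+1}\})$-free graph with $n$ vertices and $M\ge n^{2-T/k}$ copies of $C_{2k+1}$. Then, for some divisor $s$ of $2k+1$ with $s\nmid 2l+1$, there is a subgraph of $G$ that is the $s$-subdivision of a graph and contains $\Omega_k(M)$ copies of $C_{2k+1}$.
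\end{theorem}

To prove this, we arrange the vertices in $2k+1$ cyclically ordered layers. A cycle can change direction only in a layer whose vertices have two neighbors on the same side, and we show that such layers occur with bounded gaps. We then splice detours between these layers into our cycles. A short detour reaches only nearby layers, so we splice at several places in turn, keeping the number of cycles large throughout. This realizes every large increase in length allowed by the greatest common divisor of the gaps.

Our last result settles the smallest case of the problem, by a different construction and with no unproved hypothesis.

\begin{theorem}\label{thm:pentagon}
We have $\ex(n,C_5,\{C_3,C_4,C_7\})=\Theta\!\left(n^{5/3}\right)$.
\end{theorem}

The exponents given by~\cite{GGMV} and~\cite{LW} in this case are $9/8$ from below and $11/6$ from above.

\medskip
\noindent\textbf{Notation.}
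We write $g:=2k+1$. The number of edges of $G$ is $e(G)$, and $G[U]$ is the subgraph induced by $U$. The set of vertices at distance exactly $2$ from $v$ is $N_2(v)$. The length of a walk is its number of edges. A walk is \emph{non-backtracking} if it never uses the same edge twice in succession. Divisors are always positive.

\section{Preliminary results}

We need two results from the literature.

\begin{theorem}[Alon, Hoory, and Linial~\cite{AHL}]\label{thm:AHL}
If $k\ge2$, then $\ex(n,\sC_{2k})<\frac12n^{1+1/k}+\frac12n\le n^{1+1/k}$.
\end{theorem}

\begin{theorem}[Gerbner, Gy\H{o}ri, Methuku, and Vizer~\cite{GGMV}]\label{thm:GGMV}
If $j\ge2$ and Conjecture~\ref{conj:girth} holds for $j$, then $\ex(n,C_{2j+1},\sC_{2j})=(1+o(1))n^{2+1/j}/(4j+2)$.
\end{theorem}

The following simple facts will be used repeatedly.

\begin{observation}\label{obs}
Let $k\ge1$, and let $G$ be a $\sC_{2k}$-free graph.
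\begin{enumerate}
\item[\rm(a)] Every non-backtracking walk of length at most $2k$ is a path. A path of length at most $k$ is determined by its ends.
\item[\rm(b)] A copy of $C_{2k+1}$ is determined by any of its subpaths of length $k+1$. Each vertex lies in at most $e(G)$ copies of $C_{2k+1}$.
\item[\rm(c)] Let $y\in U\subseteq V(G)$. If a collection of paths of length at most $k$ starting at $y$ has at least $|U|$ different first edges, then one of these paths meets $U$ only in $y$.
\end{enumerate}
\end{observation}

A failure of (a) would produce a cycle of length at most $2k$. Part (b) follows from (a), since a copy through $v$ is determined by its edge opposite $v$. For (c), note that by (a) each vertex of $U\setminus\{y\}$ rules out at most one first edge.

Next we count shortest odd cycles in terms of the number of edges. The pruning step and the resulting degree bound follow~\cite[Section~3]{LW}.

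\begin{lemma}\label{lem:edges}
Let $j\ge1$. A $\sC_{2j}$-free graph with at most $m$ edges has at most $4m^{2-1/(j+1)}$ copies of $C_{2j+1}$. If $\ex(n,\sC_{2j})=o(n^{1+1/j})$, then it has $o(m^{2-1/(j+1)})$ copies.
\end{lemma}

\begin{proof}
Let $M>0$ be the number of copies. As long as some edge lies in at least one but fewer than $M/(2m)$ of the remaining copies, discard the copies through that edge. A family $\mathcal F$ of at least $M/2$ copies survives; let $H$ be its union. Each edge of $H$ lies in at least $M/(2m)$ members of $\mathcal F$, and each vertex lies in at most $m$. Hence $H$ has maximum degree at most $4m^2/M$. Counting paths of length $j+1$ and using Observation~\ref{obs}(b), we get
\[
M/2\le 2m\,(4m^2/M)^j,
\]
which is the first assertion.

For the second, suppose that $M\ge\eta m^{2-1/(j+1)}$ for a fixed $\eta>0$ and arbitrarily large $m$. Then all degrees in $H$ are at most $\Delta:=(4/\eta)m^{1/(j+1)}$. Let $U$ be the set of vertices of degree at least $\gamma\Delta$ in $H$, where $\gamma=\gamma(\eta,j)>0$ is small. A member of $\mathcal F$ not contained in $U$ has a subpath of length $j+1$ whose second vertex is outside $U$. There are at most $2\gamma m\Delta^j\le M/4$ such paths. Thus at least $M/4$ members lie in $H[U]$, so $M/4\le2e(H[U])\Delta^j$ and $e(H[U])=\Omega(m)$. On the other hand, $|U|\le2m/(\gamma\Delta)=O(m^{j/(j+1)})$, so the hypothesis gives $e(H[U])=o(m)$, a contradiction.
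\end{proof}

The next lemma makes the degrees nearly uniform within each layer. It loses only a constant factor, and it distinguishes exactly between one neighbor and several.

\begin{lemma}\label{lem:regular}
Let $k\ge2$ and $\varepsilon:=k^{-3}$. There is $\kappa=\kappa(k)>0$ with the following property. Every $n$-vertex graph with $M>0$ copies of $C_g$ has a family $\mathcal F$ of at least $\kappa M$ copies whose union $H$ admits a vertex partition $(V_i)_{i\in\mathbb Z_g}$ and numbers $f_i,b_i\in\{0,\varepsilon,2\varepsilon,\ldots,1\}$ such that:
\begin{enumerate}
\item[\rm(a)] every member of $\mathcal F$ has the form $v_0v_1\cdots v_{g-1}v_0$ with $v_i\in V_i$;
\item[\rm(b)] in $H$, every vertex of $V_i$ has at most $n^{f_i}$ neighbors in $V_{i+1}$ and at most $n^{b_i}$ in $V_{i-1}$;
\item[\rm(c)] in $H$, every vertex of $V_i$ has more than $n^{f_i-\varepsilon}$ neighbors in $V_{i+1}$ and more than $n^{b_i-\varepsilon}$ in $V_{i-1}$.
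\end{enumerate}
\end{lemma}

\begin{proof}
Assign the vertices to the sets $V_i$ independently and uniformly at random. For some outcome, at least $g^{-g}M$ copies satisfy (a). Start with this family and with $f_i=b_i=1$ for all $i$, so that (b) holds. We proceed in rounds, always taking neighborhoods in the union of the current family.

In a round, we repeat the following step for as long as possible. Choose a vertex $v\in V_i$ of the current union that violates (c), discard all cycles through $v$, and charge them to a parameter, $f_i$ or $b_i$, for which $v$ violates (c). A parameter equal to $0$ is never charged, since $v$ has a neighbor on each side. If at least half of the cycles survive the round, we stop.

Otherwise one of the $2g$ parameters, say $f_i$, was charged with at least a $1/(4g)$ fraction of the cycles present at the start of the round. All cycles charged to $f_i$ that contain a given $v\in V_i$ were discarded in a single step. So in the union of the cycles charged to $f_i$, every vertex of $V_i$ has at most $n^{f_i-\varepsilon}$ neighbors in $V_{i+1}$. Take these cycles as the new family, decrease $f_i$ by $\varepsilon$, and begin a new round. Properties (a) and (b) persist.

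There are at most $2g/\varepsilon$ decreases, so the process stops with a family of the required size. Finally, restrict the sets $V_i$ to its union.
\end{proof}

In particular, a vertex of $V_i$ has exactly one neighbor in $V_{i+1}$ if $f_i=0$, and at least two if $f_i>0$. The same holds for $b_i$ and $V_{i-1}$.

\section{Proof of Theorem \ref{thm:structure}}

Fix $T\ge1$, put $A:=40(T+3)$, and let $k\ge2A$. Set
\[
\varepsilon:=\frac1{k^3},\qquad \lambda:=\frac{T+3}{k},\qquad \theta:=\frac{\lambda}{A}=\frac1{40k}.
\]
Throughout this section, $n$ is large and $G$ is a $\sC_{2k}$-free graph with $n$ vertices and $M\ge n^{2-T/k}$ copies of $C_g$. Take $\mathcal F$, $H$, $V_i$, $f_i$, and $b_i$ from Lemma~\ref{lem:regular}, and extend the indices periodically to all integers. All walks below lie in $H$. We call the sets $V_i$ \emph{layers}. A step from $V_i$ to $V_{i+1}$ is \emph{forward}, and its reverse is \emph{backward}.

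We begin with three estimates. By Theorem~\ref{thm:AHL} and Observation~\ref{obs}(b), $|V_i|\ge|\mathcal F|/e(G)\ge\kappa n^{1-(T+1)/k}$. Both $n^{f_i-\varepsilon}$ and $n^{b_i-\varepsilon}$ are therefore at most $e(G)/|V_i|\le\kappa^{-1}n^{(T+2)/k}$. Hence
\begin{equation}\label{eq:size}
|V_i|\ge n^{1-\lambda},\qquad f_i\le\lambda,\qquad b_i\le\lambda.
\end{equation}
Counting the edges between consecutive layers gives $|V_i|n^{f_i-\varepsilon}\le|V_{i+1}|n^{b_{i+1}}$. Multiplying these inequalities and using \eqref{eq:size} and $k\varepsilon\le\lambda$, we obtain
\begin{equation}\label{eq:balance}
\sum_{i=p}^{q-1}f_i\le\sum_{i=p+1}^{q}b_i+2\lambda\qquad\text{whenever }p\le q\le p+k.
\end{equation}
Finally, Observation~\ref{obs}(b) gives $|\mathcal F|\le n^{1+f_p+\cdots+f_{p+k}}$. As $|\mathcal F|\ge n^{2-\lambda}$ and $f_{p+k}\le\lambda$,
\begin{equation}\label{eq:total}
\sum_{i=p}^{p+k-1}f_i\ge1-2\lambda\qquad\text{for every }p.
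\end{equation}

The girth condition forces this sum to be spread out.

\begin{lemma}\label{lem:window}
Among any $A$ consecutive integers there is an $i$ with $f_i\ge\theta$ and an $i'$ with $b_{i'}\ge\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:balance}, it suffices to show that $\sum_{i=p}^{p+A-1}f_i\ge3\lambda$ for every $p$. Suppose that this fails, and shift the indices so that $p=0$. By \eqref{eq:total},
\[
\sum_{i=A}^{k-1}f_i\ge1-5\lambda\ge\frac12.
\]
Split $\{A,\ldots,k-1\}$ into at most $2k/A$ intervals of size at most $A/2$. On one of them, say $\{u,\ldots,u'-1\}$, the sum of the $f_i$ is at least $A/(4k)=10\lambda$. By \eqref{eq:balance}, some $q\in\{u+1,\ldots,u'\}$ has $b_q>0$. Take the largest such $q$. Then \eqref{eq:balance} gives $\sum_{i=q}^{u'-1}f_i\le2\lambda$, and so $\sum_{i=u}^{q-1}f_i\ge8\lambda$. Let $p'\ge u$ be least with $f_{p'}>0$. Then
\[
0<q-p'\le A/2\qquad\text{and}\qquad\sum_{i=p'}^{q-1}f_i\ge8\lambda.
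\]

From a fixed vertex of $V_A$, consider the non-backtracking walks that go forward to $V_q$, backward to $V_{p'}$, and then forward to $V_k$. Their length is $k-A+2(q-p')\le k$. Since $b_q>0$, every backward step has at least one choice. A forward step from $V_i$ has at least $n^{f_i-\varepsilon}$ choices, except at the turn in $V_{p'}$, where at least half as many remain because $f_{p'}>0$. The number of walks is therefore at least
\[
\tfrac12\,n^{1-5\lambda+8\lambda-k\varepsilon}>n.
\]
By Observation~\ref{obs}(a), they end at distinct vertices, a contradiction.
\end{proof}

A \emph{block} is a pair of integers $(p,q)$ with $p<q\le p+A$, $f_p\ge\theta$, and $b_q\ge\theta$. By Lemma~\ref{lem:window}, any $A$ consecutive integers contain the left end of a block and the right end of a block. Let $\mathcal D$ be the set of pairs of integers $(c,a)$ with $1\le c\le2A$ for which some block $(p,q)$ satisfies
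\[
q-p=a\qquad\text{and}\qquad \max\{f_{p-c},\,b_{q+c}\}>0.
\]

The \emph{displacement} of a walk is its number of forward steps minus its number of backward steps. A cycle is \emph{round} if it can be oriented so as to have displacement $g$, and we always give it this orientation. Let $z(d)$ be the number of round cycles of length $g+2d$ in $H$. Each of them has exactly $d$ backward steps, and $z(0)\ge|\mathcal F|$.

The following lemma is the main step. It lengthens round cycles by a prescribed amount and produces enough of them to be applied again. Its use of successive neighborhoods to find a dense pair of levels goes back to Bondy and Simonovits~\cite{BS}.

\begin{lemma}\label{lem:lengthen}
For every integer $B\ge1$ there is an integer $D=D(B)$, depending only on $B$ and $T$, with the following property. Let $k\ge D$, $0\le d\le B$, $(c,a)\in\mathcal D$, and $r\ge D$, and let $n$ be large in terms of $k$ and $r$. If $z(d)\ge n^{2-B/k}$, then $z(d+c+ra)\ge n^{2-D/k}$.
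\end{lemma}

\begin{proof}
Define
\begin{gather*}
B_1:=B+(2B+1)(T+3)+1,\qquad B_2:=B_1+2A(T+3)+2,\\
R:=160B_2,\qquad h:=2B+2A+RA,\qquad D:=3h,
\end{gather*}
and let $L:=g+2(d+c+ra)$. Choose a block $(p,q)$ witnessing $(c,a)\in\mathcal D$. We shall use only Lemma~\ref{lem:regular}, \eqref{eq:size}, and the girth condition, all of which are preserved when the order of the layers is reversed. So we may assume that $f_{p-c}>0$. Shift the indices so that $p=c$. Then $f_0>0$ and $q=c+a\le3A$.

Call a vertex of a round cycle \emph{straight} if the cycle enters and leaves it by forward steps. Every round cycle has a straight vertex in every layer $V_i$. To see this, go around the cycle repeatedly and record the layer as an integer, starting below $i$. This integer tends to infinity, and when it first equals $i+1$, its two previous values are $i-1$ and $i$.

On each round cycle of length $g+2d$, choose straight vertices $v\in V_0$ and $x\in V_k$. They split the cycle into a path $Q$ from $v$ to $x$ and a path $P$ from $x$ to $v$. The displacement of $Q$ is congruent to $k$ modulo $g$ and lies in $[-d,g+d]$. As $d<k$, it equals $k$, and the displacement of $P$ equals $k+1$. The length $\ell$ of $Q$ thus lies in $\{k,k+2,\ldots,k+2d\}$, and $P$ has length $g+2d-\ell\le k+1+2d$.

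By \eqref{eq:size} and Observation~\ref{obs}(a), two vertices are joined by at most $(2n^\lambda)^i$ paths of length $k+i$. So each triple $(v,x,\ell)$ arises from at most $(2n^\lambda)^{2d+1}$ cycles. We may therefore fix $\ell$ such that the set $\Pi$ of pairs $(v,x)$ arising with this $\ell$ satisfies
\begin{equation}\label{eq:pairs}
|\Pi|\ge\frac{z(d)}{(d+1)(2n^\lambda)^{2d+1}}\ge n^{2-B_1/k}.
\end{equation}

\begin{claim}\label{claim:splice}
Let $x\in V_k$, and let $S$ be a set of at least $n^{1-(B_1+1)/k}$ vertices $v$ with $(v,x)\in\Pi$. Then some round cycle of length $L$ contains $x$ and a vertex of $S$.
\end{claim}

\begin{proof}
For each $v\in S$, fix a cycle giving rise to $(v,x,\ell)$, and denote its two paths by $P_v$ and $Q_v$.

A \emph{link} is a path of $a$ forward steps from $V_p$ to $V_q$; we allow it to be traversed in either direction. Let $W$ be the number of links. For $y\in V_p\cup V_q$, let $w(y)$ be the number of links with end $y$, and write $w(Y):=\sum_{y\in Y}w(y)$. With $F:=f_p+\cdots+f_{q-1}$, we have $n^{F-A\varepsilon}\le w(y)\le n^F$ for $y\in V_p$. At most $n^{F-\theta}$ of these links use a given edge at $y$. Since $A\varepsilon\le\theta/2$, and the same reasoning applies to $V_q$, we obtain with $\rho:=n^{-\theta/2}$ that
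\begin{equation}\label{eq:light}
\text{each edge at a vertex }y\in V_p\cup V_q\text{ lies in at most }\rho\,w(y)\text{ links.}
\end{equation}

We now define sets $S_0,S_1,\ldots$, lying alternately in $V_p$ and $V_q$. For each $i$ and $y\in S_i$, we also fix a non-backtracking walk of length $c+ia$ from $S$ to $y$, called the \emph{$i$-route} of $y$.

As $f_0>0$, each $v\in S$ starts a path of $c$ forward steps whose first edge differs from that of $Q_v$. Choose one such path for each $v$. Let $S_0$ be the set of their last vertices, and take one chosen path ending at $y\in S_0$ as its $0$-route. By \eqref{eq:size}, $|S_0|\ge|S|n^{-2A\lambda}$. Since $W\le n^{1+F}$, it follows that
\[
w(S_0)\ge|S_0|\,n^{F-A\varepsilon}\ge n^{-B_2/k}\,W.
\]
Given $S_i$, let $\mathcal L_i$ be the set of links that have an end $y\in S_i$ and do not use the last edge of the $i$-route of $y$. Let $S_{i+1}$ consist of the other ends of these links. Each vertex of $S_{i+1}$ receives an $(i+1)$-route by extending an $i$-route along one such link. By \eqref{eq:light}, $|\mathcal L_i|\ge w(S_i)/2$.

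We have $w(S_R)\le W$ and $\rho^{-R/2}=n^{B_2/k}$. Hence we can fix $i<R$ with
\[
w(S_{i+1})\le\rho^{-1/2}\,w(S_i).
\]
Prune $\mathcal L_i$ as follows: whenever the remaining links at some vertex $y\in S_i\cup S_{i+1}$ use between $1$ and $L$ different edges at $y$, delete them all. Each vertex is treated at most once. By \eqref{eq:light}, the number of deleted links is at most
\[
L\rho\bigl(w(S_i)+w(S_{i+1})\bigr)\le2L\rho^{1/2}\,w(S_i)<w(S_i)/2.
\]
So a nonempty set $\mathcal L\subseteq\mathcal L_i$ remains. At each end of a link in $\mathcal L$, the links in $\mathcal L$ use more than $L$ different edges.

We build the cycle starting from $x$. Take an end $y_0\in S_i$ of a link in $\mathcal L$, and let $v\in S$ be the start of its $i$-route. Follow $P_v$ from $x$ to $v$, and then this route to $y_0$. The walk enters and leaves $v$ by forward steps, so it is non-backtracking. Its length is at most $k+1+h\le2k$, so it is a path. Extend it by $2(r-i)-1$ links of $\mathcal L$, one at a time. The path always has at most $L$ vertices, so by Observation~\ref{obs}(c) each new link can be chosen to meet it only in its current end. We obtain a path $Y$ from $x$ to a vertex $y\in S_{i+1}$.

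Every link of $\mathcal L$ at $y$ gives a walk $X$ from $y$ to $x$, as follows. Traverse the link to its other end $y'\in S_i$, follow the $i$-route of $y'$ in reverse to its start $v'\in S$, and then follow $Q_{v'}$. This walk does not backtrack at $y'$, by the definition of $\mathcal L_i$. It does not backtrack at $v'$, by the choice of the $0$-routes. Its length $a+ia+c+\ell$ lies in $(k,k+h]$, so it is a path. Applying Observation~\ref{obs}(c) to the initial segments of length $k$, we choose $X$ so that its first $k$ edges form a path meeting $Y$ only in $y$.

Let $X'$ be the remaining part of $X$, which ends at $x$ and has length at most $h$. We check that $X'$ meets $Y$ only in $x$. It lies in the layers $V_{k-h},\ldots,V_{k+h}$, while the part of $Y$ after $v$ lies in $V_0,\ldots,V_{3A}$. These are different layers because $k\ge3h$. Moreover, $X'$ enters $x$ by a forward step and $P_v$ leaves $x$ by a forward step. So $X'$ followed by $P_v$ is a non-backtracking walk of length at most $h+k+1+2B\le2k$, and hence a path.

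Thus $Y\cup X$ is a cycle through $x$ and $v$. Its length is
\[
(g+2d-\ell)+2(c+ia)+2(r-i)a+\ell=L.
\]
Its part from $v$ to $v'$ has displacement $0$, so its total displacement is $(k+1)+k=g$.
\end{proof}

By Claim~\ref{claim:splice}, at most $n^{2-(B_1+1)/k}\le|\Pi|/2$ pairs in $\Pi$ fail to lie on a common round cycle of length $L$. One such cycle contains at most $L^2$ pairs. Hence \eqref{eq:pairs} gives $z(d+c+ra)\ge|\Pi|/(2L^2)\ge n^{2-D/k}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:structure}}]
With $D(\cdot)$ as in Lemma~\ref{lem:lengthen}, define
\[
K_0:=T+1,\qquad K_{i+1}:=K_i+2A+A\bigl(D(K_i)+A\bigr),\qquad K:=K_A.
\]
These numbers depend only on $T$. Let $k\ge K$ and $l\ge k+K$, and suppose that $G$ is also $C_{2l+1}$-free.

Let $s$ be the greatest common divisor of all entries of the pairs in $\mathcal D$. By Lemma~\ref{lem:window}, $\mathcal D$ is nonempty, so $s\le A$. Call an integer $i$ \emph{turning} if $f_i>0$ or $b_i>0$.

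\begin{claim}\label{claim:turning}
All turning integers are congruent modulo $s$, and $s$ divides $g$.
\end{claim}

\begin{proof}
Let $i<i'$ be consecutive elements of $I:=\{i\in\mathbb Z:f_i>0\}$. Then $i'-i\le A$, and there is a block $(p,q)$ with $i'<p\le i'+A$. Both $(p-i,q-p)$ and $(p-i',q-p)$ lie in $\mathcal D$, so $i\equiv i'\pmod s$. Thus $I$ lies in one residue class modulo $s$. Since $I+g=I$, we get $s\mid g$.

If $b_i>0$, take a block $(p,q)$ with $i-A\le q<i$. Then $(i-q,q-p)\in\mathcal D$, so $i\equiv q\equiv p\pmod s$, and $p\in I$.
\end{proof}

\begin{claim}\label{claim:divide}
The number $s$ does not divide $2l+1$.
\end{claim}

\begin{proof}
Suppose that it does. Since $s$ divides the odd number $g$, it then divides $l-k$. Fix $(c_0,a_0)\in\mathcal D$. The residues of the numbers $c+ra$, with $(c,a)\in\mathcal D$ and $r\in\mathbb Z$, generate a subgroup of $\mathbb Z_{a_0}$. This subgroup contains $s$, and hence $l-k-c_0$. Each of its elements is a sum of fewer than $a_0$ generators, because a shortest such sum has distinct partial sums. So for some $J$ with $0\le J<A$,
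\[
l-k-c_0\equiv\sum_{i=1}^{J}(c_i+r_ia_i)\pmod{a_0},\qquad (c_i,a_i)\in\mathcal D.
\]
Only the residues of the $r_i$ modulo $a_0$ matter, so we may assume that $D(K_{i-1})\le r_i<D(K_{i-1})+A$.

Put $d_0:=0$ and $d_i:=d_{i-1}+c_i+r_ia_i$. We have $z(0)\ge\kappa M\ge n^{2-K_0/k}$, and $D(K_{i-1})\le K_i\le k$ for $1\le i\le A$. By induction and Lemma~\ref{lem:lengthen},
\[
d_i\le K_i\qquad\text{and}\qquad z(d_i)\ge n^{2-K_i/k}\qquad(0\le i\le J).
\]
Now $r:=(l-k-d_J-c_0)/a_0$ is an integer, and $r\ge D(K_J)$ since $l-k\ge K_{J+1}$. A final application of Lemma~\ref{lem:lengthen}, with $(c_0,a_0)$ and $r$, gives $z(l-k)>0$. So $G$ has a cycle of length $g+2(l-k)=2l+1$, a contradiction.
\end{proof}

By Claim~\ref{claim:turning}, we may shift the indices so that every turning integer is a multiple of $s$. If $s\nmid i$, then each vertex of $V_i$ has exactly one neighbor in $V_{i-1}$ and exactly one in $V_{i+1}$. Hence $H$ is a union of internally disjoint paths of length $s$ with ends in $V_0\cup V_s\cup\cdots\cup V_{g-s}$. No two of them have the same ends, since $s\le A\le k$. So $H$ is the $s$-subdivision of a graph, and it contains at least $\kappa M$ copies of $C_g$. Together with Claim~\ref{claim:divide}, this proves the theorem.
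\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $K(t)\ge3t$ be a constant given by Theorem~\ref{thm:structure} for $T=t$. Let $n$ be large, and let $G$ be a $(\sC_{2k}\cup\{C_{2l+1}\})$-free graph with $n$ vertices and $M=\ex_{k,l}(n)$ copies of $C_g$. Since $t/k>2t/(g+t)$, in proving \eqref{eq:main} and (ii) we may assume that $M\ge n^{2-t/k}$.

By Theorem~\ref{thm:structure}, $G$ contains the $s$-subdivision of a graph $H_0$, where $s\mid g$, $s\nmid2l+1$, and $N(C_{g/s},H_0)=\Omega_k(M)$. The divisibility hypothesis gives $s\ge t$. Write $g/s=2j'+1$. Then $H_0$ is $\sC_{2j'}$-free. It has at most $n$ edges, as each edge has its own subdividing vertex in $G$. Lemma~\ref{lem:edges} now gives
\[
M=O_k\!\left(n^{2-\frac1{j'+1}}\right)=O_k\!\left(n^{2-\frac{2s}{g+s}}\right).
\]
The exponent is strictly decreasing in $s$, so \eqref{eq:main} follows. This also proves (ii) when $s>t$. When $s=t$, we have $j'=j$, and (ii) follows from the second part of Lemma~\ref{lem:edges}.

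For (i), note that $j\ge2$, and put $n_0:=\lfloor(n/t)^{j/(j+1)}\rfloor$. Theorem~\ref{thm:GGMV} provides a $\sC_{2j}$-free graph on $n_0$ vertices with $\Omega_j(n_0^{2+1/j})$ copies of $C_{2j+1}$. By Theorem~\ref{thm:AHL}, its $t$-subdivision has at most $tn_0^{1+1/j}\le n$ vertices. Every cycle length in the subdivision is a multiple of $t$ and is at least $t(2j+1)=g$. So the subdivision is $(\sC_{2k}\cup\{C_{2l+1}\})$-free, and
\[
\ex_{k,l}(n)=\Omega_k\!\left(n^{\frac{2j+1}{j+1}}\right)=\Omega_k\!\left(n^{2-\frac{2t}{g+t}}\right).\qedhere
\]
\end{proof}

We now check that the theorem covers almost all pairs. Let $t(k,l)$ be the least divisor of $2k+1$ that does not divide $2l+1$, or $\infty$ if there is none. For an odd prime $p$, the conditions $p\mid2k+1$ and $p\nmid2l+1$ hold for a proportion $(p-1)/p^2$ of the pairs of residues modulo $p$. Fix $u\ge3$. By the Chinese remainder theorem, the proportion of pairs $k<l\le X$ with $t(k,l)>u$ is at most
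\[
\prod_{3\le p\le u}\left(1-\frac{p-1}{p^2}\right)+o(1)\qquad(X\to\infty).
\]
Among the pairs with $t(k,l)\le u$, only $O_u(X)$ have $\min\{k,l-k\}<K(t(k,l))$. The product tends to $0$ as $u\to\infty$. So for all but $o(X^2)$ pairs, the size and divisibility conditions of Theorem~\ref{thm:main} hold with $t=t(k,l)$.

\section{Proof of Theorem \ref{thm:pentagon}}

The construction uses two parabolas that share their quadratic coordinate. The fact that a parabola is a Sidon set goes back to Erd\H{o}s and Tur\'an~\cite{ET}. Creating odd cycles with a matching between two copies of a vertex class is an idea from~\cite{BG}.

\begin{lemma}\label{lem:construction}
For every odd prime $q$, there is a $\{C_3,C_4,C_7\}$-free graph with $5q^3$ vertices and at least $q^5$ copies of $C_5$.
\end{lemma}

\begin{proof}
For $s\in\mathbb F_q$, put
\[
\gamma_0(s):=(s,0,s^2),\qquad\gamma_1(s):=(0,s,s^2),\qquad\gamma_2:=-\gamma_0,\qquad\gamma_3:=-\gamma_1.
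\]
The vertex set is $\mathbb Z_5\times\mathbb F_q^3$. For $0\le i\le3$, $z\in\mathbb F_q^3$, and $s\in\mathbb F_q$, join $(i,z)$ to $(i+1,z+\gamma_i(s))$ by an edge of \emph{type} $i$ and \emph{label} $s$. Also join $(4,z)$ to $(0,z)$ by an edge of type $4$. The edges of type $4$ form a matching, and two adjacent edges of the same type have different labels. Since $\gamma_0(s)+\gamma_1(s')+\gamma_2(s)+\gamma_3(s')=0$, each triple $(z,s,s')$ gives a pentagon through $(0,z)$, and these $q^5$ pentagons are distinct.

We shall use that, for $0\le i\le3$,
\begin{equation}\label{eq:sidon}
\gamma_i(s_1)-\gamma_i(s_2)+\gamma_i(s_3)-\gamma_i(s_4)=0\quad\Longrightarrow\quad s_2\in\{s_1,s_3\}.
\end{equation}
Indeed, the pairs $(s_1,s_3)$ and $(s_2,s_4)$ have the same sum and the same sum of squares. As $q$ is odd, they are the roots of the same monic quadratic.

Each step along a cycle changes the $\mathbb Z_5$-coordinate by $\pm1$, and these changes sum to a multiple of $5$. So there is no triangle, and the signs around a $4$-cycle are, up to rotation, $(+,-,+,-)$ or $(+,+,-,-)$. In the first case, all four edges have the same type, which is not $4$, and their labels contradict \eqref{eq:sidon}. In the second case, the cycle has two adjacent edges of each of two consecutive types. Neither type is $4$, so exactly one of them is $0$ or $2$. The first coordinate of $\mathbb F_q^3$ then forces the two edges of that type to have the same label, which is impossible.

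A $7$-cycle, suitably oriented, has six steps $+1$ and one step $-1$. So it has three consecutive edges of some type $i\ne4$ and one edge of every other type. Let $s_1,s_2,s_3$ be the labels of these three edges, so that $s_2\notin\{s_1,s_3\}$. Suppose that $i\in\{0,2\}$. The second coordinate of $\mathbb F_q^3$ forces the edges of types $1$ and $3$ to have the same label, so their contributions cancel in all three coordinates. What remains is the equation in \eqref{eq:sidon}, with $s_4$ the label of the edge of type $2-i$. This is a contradiction. The case $i\in\{1,3\}$ is the same, using the first coordinate.
\end{proof}

For the upper bound, we use the flag count of Liu and Wu~\cite[Section~2]{LW}, which we reprove in the case needed, and then split the pentagons according to their largest degree.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:pentagon}}]
The lower bound follows from Lemma~\ref{lem:construction} and Bertrand's postulate. Now let $G$ be a $\{C_3,C_4,C_7\}$-free graph on $n$ vertices.

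Fix a vertex $v$. For $x\in N_2(v)$, let $\pi(x)$ be the unique common neighbor of $v$ and $x$. Suppose that a subgraph of $G[N_2(v)]$ has minimum degree at least $3$, and take a path $x_0x_1x_2$ in it. As $G$ is $C_4$-free, the neighbors of $x_2$ in this subgraph have distinct images under $\pi$. So one of them, $x_3\ne x_1$, has $\pi(x_3)\ne\pi(x_0)$. Then $v\,\pi(x_0)\,x_0x_1x_2x_3\,\pi(x_3)\,v$ is a $7$-cycle, a contradiction. Thus $G[N_2(v)]$ is $2$-degenerate, and we fix an orientation of it with all outdegrees at most $2$. A pentagon through $v$ is determined by its edge opposite $v$, so
\begin{equation}\label{eq:local}
v\text{ lies in at most }2|N_2(v)|\text{ pentagons.}
\end{equation}

A \emph{flag} is a triple $(C,v,u)$ in which $C$ is a pentagon, $v\in V(C)$, and $u\notin V(C)$ is a neighbor of $v$. Write $C=vaxybv$, where $x\to y$ in the orientation of $G[N_2(v)]$, and assign the flag to the pair $(u,x)$.

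Fix this flag, and let $(C',v',u)$ be any flag assigned to the same pair, with $C'=v'a'xy'b'v'$. One of $v',a'$ equals one of $v,b,y$, since otherwise $uvbyxa'v'u$ is a $7$-cycle. In each of these six cases the path $uv'a'x$ is determined, because two vertices have at most one common neighbor. There are then at most two choices for $y'$, and $y'$ determines $C'$. Hence there are at most $12n^2$ flags in all.

Every pentagon in $G$ is induced. So a pentagon with a vertex of degree greater than $n^{1/3}+2$ gives more than $n^{1/3}$ flags, and there are at most $12n^{5/3}$ such pentagons. The other pentagons lie in a subgraph of maximum degree at most $n^{1/3}+2$. By \eqref{eq:local}, applied to this subgraph, there are at most $2n(n^{1/3}+2)^2$ of them. Therefore $N(C_5,G)=O(n^{5/3})$.
\end{proof}

\section{Concluding remarks}

We have determined the order of magnitude of $\ex_{k,l}(n)$ unconditionally for $(k,l)=(2,3)$, and under the strong girth conjecture for almost all pairs $(k,l)$. Our proof gives $K(t)=t^{O(t)}$, and we have not tried to optimize this.

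Under the same conjecture, some lower bound on $l-k$ is needed in Theorem~\ref{thm:main}. Let $k\ge5$ be odd. Theorems~\ref{thm:AHL} and~\ref{thm:GGMV} give a graph of girth $k$ with at most $m$ edges and $\Omega_k(m^{2-2/(k+1)})$ copies of $C_k$. Partition it at random into $k$ cyclically ordered layers, and keep only the edges between consecutive layers. Subdivide every edge once. Then split each vertex of one original layer into two adjacent vertices, one keeping the edges on each side.

The resulting graph has $2k+1$ layers and $O(m)$ non-isolated vertices, and it has no cycle shorter than $2k+1$. The edges between consecutive layers form star forests, so it contains no $C_{2k+3}$. For some choice of the partition, a constant fraction of the $k$-cycles become $(2k+1)$-cycles. Hence $\ex_{k,k+1}(n)=\Omega_k(n^{2-2/(k+1)})$, which exceeds the bound \eqref{eq:main} for $t=3$.

The order of magnitude remains open for the pairs not covered here, including $l=k+1$ with $k\ge3$. It would also be interesting to find the analogue of Theorem~\ref{thm:structure} when the additional forbidden cycle is even.

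\end{document}
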